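\documentclass[10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\B{{\mathcal{B}}}
\def\D{{\mathcal{D}}}
\def\F{{\mathcal{F}}}
\def\G{{\mathcal{G}}}
\def\H{{\mathcal{H}}}
\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\C{{\mathbb{C}}}
\newcommand{\cspan}{\overline{\operatorname{span}}}

\begin{document}

\title[Tingley's problem without surjectivity]{Tingley's problem without surjectivity:\\
what a convex set forces on a Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that a Banach space $Y$ contains an isometric copy of the unit sphere, or of the unit ball, of a separable Banach space $X$.
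Does $Y$ contain a subspace linearly isometric to $X$?
This is the weakest form of Tingley's problem for non-surjective isometries, and for the ball it is a question of Dutrieux and Lancien.
We show that the answer is negative: some separable Banach space contains every bounded subset of $\ell^2$ isometrically, but has no Euclidean plane.
More generally, for every separable closed convex set $C$, we characterize the separable Banach spaces which embed linearly isometrically into every Banach space containing $C$.
As applications, we decide the question for the balls of all finite dimensional spaces, for the spheres and balls of all separable C$^*$-algebras and separable preduals of von Neumann algebras, and for separable normal state spaces.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}
By the Mazur--Ulam theorem, a surjective isometry between real Banach spaces is affine.
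Mankiewicz \cite{Ma} obtained the same conclusion for surjective isometries between closed unit balls, and in 1987 Tingley \cite{Ti} asked whether the unit spheres are already enough.
We write $\B_X$ and $S(X)$ for the closed unit ball and the unit sphere of a Banach space $X$.

For a long time Tingley's problem was studied class by class; see \cite{Di} for the early results.
Mori \cite{Mo} used the facial structure of operator algebras to solve it for preduals of von Neumann algebras and for spaces of self-adjoint elements, and proved an analogue for normal state spaces.
Later solutions cover unital C$^*$-algebras \cite{MO}, two dimensional spaces \cite{Ba} and noncommutative $L^p$-spaces \cite{HZ}.
The recent preprint \cite{OA} gives an affirmative answer for all real Banach spaces.
Thus, for surjective isometries, the space, the ball and the sphere carry the same information.\smallskip

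An isometry which is not surjective need not be affine, as $\R\ni t\mapsto (t,\sin t)\in\ell^\infty_2$ shows.
Nevertheless, for isometries defined on the whole space the linear structure survives.
Building on a theorem of Figiel \cite{Fi}, Godefroy and Kalton \cite{GK} proved that a Banach space which contains an isometric copy of a separable Banach space $X$ also contains a subspace linearly isometric to $X$.
The non-surjective counterpart of the theorems of Mankiewicz and of \cite{OA} is therefore the following.

\begin{problem}\label{problem}
Let $X$ be a separable Banach space.
Suppose that $\B_X$, or $S(X)$, embeds isometrically into a Banach space $Y$.
Does $Y$ have a subspace which is linearly isometric to $X$?
\end{problem}

For the ball, this problem was posed by Dutrieux and Lancien \cite{DL}.
They answered it affirmatively for $C[0,1]$, $c_0$, $\ell^1$ and finite dimensional polyhedral spaces.
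Zhou, Zhang and Liu \cite{ZZL} showed that $X$ always embeds isometrically into $Y^{**}$, and obtained a positive answer under a convexity assumption on $Y$.
To our knowledge, the problem for the ball has remained open, even when $X$ is the Euclidean plane.

Let us say that a metric space $\Omega$ \emph{represents} a Banach space $Z$ if every Banach space which contains an isometric copy of $\Omega$ has a subspace linearly isometric to $Z$.
In this paper we answer both versions of Problem \ref{problem} in the negative, and we determine exactly which separable spaces are represented by a given separable closed convex set.
Roughly speaking, a bounded convex set represents only those spaces which are normed by uniformly large faces.\smallskip

In Section \ref{free}, we recall what we need about the Lipschitz-free space $\F(\Omega)$.
We single out the \emph{rigid} elements of $\F(\Omega)$, whose norm is the same in every Banach space containing $\Omega$.

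In Section \ref{metric}, we prove that a separable metric space $\Omega$ represents a separable Banach space $Z$ of dimension at least two if and only if $\F(\Omega)$ has a linear isometric copy of $Z$ made of rigid elements (Theorem \ref{thm-metric}).
The proof is a renorming which gives every other candidate for a copy of $Z$ too many corners.

In Section \ref{convex}, we identify these copies for a convex set $C\subset X$.
The main result, Theorem \ref{thm-main}, says that $C$ represents $Z$ if and only if $Z$ is linearly isometric to a \emph{$C$-flat} subspace of $X$, a condition which involves only the norm of $X$.
It follows that the ball of a finite dimensional space $X$ represents $X$ if and only if $X$ is polyhedral.
It also follows that a bounded subset of a separable uniformly convex space represents no space of dimension at least two.
In particular, $S(\ell^2)$ embeds isometrically into the unit sphere of a separable Banach space which contains no Euclidean plane.

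In Section \ref{oa}, we return to the spaces of \cite{Mo}.
The sphere of a separable C$^*$-algebra $A$ represents $A$ if and only if $A$ is not scattered.
For a von Neumann algebra $M$ with separable predual, $S(M_*)$ represents $M_*$ if and only if $M$ is abelian and not atomic, and the normal state space represents $M_{*sa}$ if and only if $M$ is abelian and infinite dimensional.

In Section \ref{problems}, we state some questions which our method leaves open.

\section{Lipschitz-free spaces and their use in Problem \ref{problem}}\label{free}
All Banach spaces are real, and complex spaces are regarded as real ones.
Isometric embeddings are not assumed to be linear.
We use two obvious facts without comment: if $\Omega$ represents $Z$, then it represents every closed subspace of $Z$, and every metric space containing $\Omega$ represents $Z$.\smallskip

Let $(\Omega,d)$ be a nonempty metric space.
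For a finitely supported real measure $\mu$ on $\Omega$ with total mass zero, put
\[
\|\mu\|:=\sup\{\langle f,\mu\rangle \mid f:\Omega\to\R \text{ is $1$-Lipschitz}\}.
\]
The completion is the \emph{Lipschitz-free space} $\F(\Omega)$; see \cite{GK,We}.
It is separable if $\Omega$ is, and its dual is the space of Lipschitz functions modulo constants.
A $1$-Lipschitz mapping $T$ from $\Omega$ into a Banach space $Y$ induces a linear contraction $\overline{T}:\F(\Omega)\to Y$ with $\overline{T}(\delta_p-\delta_q)=T(p)-T(q)$.
When $\Omega$ is a subset of a Banach space $X$, the contraction induced by the inclusion is denoted by $\beta$.
Thus $\langle\varphi|_\Omega,\mu\rangle=\varphi(\beta\mu)$ for $\varphi\in X^*$.

We will need the basic property of supports in $\F(\Omega)$.

\begin{theorem}[Aliaga, Perneck\'a, Petitjean and Proch\'azka {\cite[Section 2]{APPP}}]\label{thm-support}
Let $\Omega$ be a complete metric space, $b\in\Omega$ and $\mu\in\F(\Omega)$.
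Let $\operatorname{supp}_b\mu$ be the set of points $z\in\Omega$ such that every neighborhood of $z$ contains the support of a Lipschitz function $g$ with $g(b)=0$ and $\langle g,\mu\rangle\neq0$.
If a Lipschitz function $f$ vanishes on $\{b\}\cup\operatorname{supp}_b\mu$, then $\langle f,\mu\rangle=0$.
\end{theorem}

We call a seminorm $\nu$ on $\F(\Omega)$ \emph{admissible} if $\nu\leq\|\cdot\|$ and
\[
\nu(\delta_p-\delta_q)=d(p,q)\qquad(p,q\in\Omega).
\]
The description of isometric embeddings by such norms is taken from Melleray, Petrov and Vershik \cite{MPV}, who studied the metric spaces which have only one of them.
Countable convex combinations of admissible seminorms are admissible, and so is every seminorm between an admissible one and $\|\cdot\|$.
We say that $\mu\in\F(\Omega)$ is \emph{rigid} if $\nu(\mu)=\|\mu\|$ for every admissible $\nu$.
The set of rigid elements is closed.

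\begin{proposition}\label{prop-adm}
Let $\Omega$ be a separable metric space.
\begin{enumerate}[$(a)$]
\item If $T:\Omega\to Y$ is an isometric embedding into a Banach space, then $\|\overline{T}\mu\|=\|\mu\|$ for every rigid $\mu$.
\item If $\nu$ is an admissible norm and $b\in\Omega$, then $p\mapsto\delta_p-\delta_b$ is an isometric embedding of $\Omega$ into $(\F(\Omega),\nu)$.
\item There is an admissible seminorm $\nu_0$ such that $\nu_0(\mu)<\|\mu\|$ for every $\mu$ which is not rigid.
\end{enumerate}
\end{proposition}
\begin{proof}
$(a)$ holds because $\mu\mapsto\|\overline{T}\mu\|$ is admissible, and $(b)$ is clear.

$(c)$ The open sets $\{\mu\mid\nu(\mu)<\|\mu\|\}$, with $\nu$ admissible, cover the set of non-rigid elements.
Since $\F(\Omega)$ is separable, those belonging to some sequence $\nu_1,\nu_2,\ldots$ already cover it.
Put $\nu_0:=\sum_{n\geq1}2^{-n}\nu_n$.
\end{proof}

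\section{On the Banach spaces represented by a metric space}\label{metric}
By $(a)$ of Proposition \ref{prop-adm}, a linear subspace of $\F(\Omega)$ which consists of rigid elements appears in every Banach space containing $\Omega$.
The purpose of this section is to show that nothing else does.

Let $E$ be a two dimensional normed space.
For $e\in S(E)$, let $\kappa(e)$ be the diameter of the segment $\{\varphi\in\B_{E^*}\mid\varphi(e)=1\}$.
This number measures the corner of $\B_E$ at $e$.
For $t>0$, put
\[
n_E(t):=\#\{e\in S(E)\mid\kappa(e)\geq t\}.
\]

\begin{lemma}\label{lem-corner}
Let $E$ be a two dimensional normed space.
\begin{enumerate}[$(a)$]
\item $t\,n_E(t)\to0$ as $t\to0$.
\item Let $e_0,e_1$ be a basis of $E$ and $c>0$.
If the derivative of the convex function $t\mapsto\|e_0+te_1\|$ jumps by at least $c$ at $k$ distinct points, then $n_E(c/\|e_1\|)\geq k$.
\end{enumerate}
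\end{lemma}
\begin{proof}
$(a)$ The segments associated with distinct unit vectors have at most one common point.
They lie on the convex curve $S(E^*)$, which has finite length.
Hence $\sum_{e}\kappa(e)<\infty$, and the assertion follows.

$(b)$ Put $e(t):=(e_0+te_1)/\|e_0+te_1\|$. These vectors are distinct.
The right and left derivatives at $t$ are the maximum and the minimum of $\varphi(e_1)$ over all $\varphi\in\B_{E^*}$ with $\varphi(e(t))=1$.
So the jump at $t$ is at most $\kappa(e(t))\|e_1\|$.
\end{proof}

Now we can prove the main theorem of this section.

\begin{theorem}\label{thm-metric}
Let $\Omega$ be a separable metric space and $Z$ be a separable Banach space with $\dim Z\geq2$.
Then there is an admissible norm $\nu\geq\frac12\|\cdot\|$ on $\F(\Omega)$ such that the range of every linear isometric embedding $j:Z\to(\F(\Omega),\nu)$ consists of rigid elements.

Consequently, $\Omega$ represents $Z$ if and only if there is a linear isometric embedding $j:Z\to\F(\Omega)$ whose range consists of rigid elements.
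\end{theorem}
\begin{proof}
Take $\nu_0$ as in $(c)$ of Proposition \ref{prop-adm}.
Fix two dimensional subspaces $E_1,E_2,\ldots$ of $Z$ with dense union.
Fix also a countable weak$^*$-dense subset $\G$ of $\B_{\F(\Omega)^*}$ which is stable under multiplication by the rationals in $(0,1)$.
Let $I$ be the countable set of all tuples $\iota=(i,g,h,\tau,D)$ with
\[
i,D\in\N,\qquad g,h\in\G,\qquad \tau\in\mathbb{Q}\cap(0,1/2],\qquad \|g\|+2\tau\leq1.
\]
Choose numbers $s_\iota>0$ with $\sum_{\iota\in I}s_\iota=1/2$.

Let $\iota=(i,g,h,\tau,D)\in I$.
By $(a)$ of Lemma \ref{lem-corner}, there is an $m\in\N$ such that
\begin{equation}\label{eq-few}
n_{E_i}\Bigl(\frac{2s_\iota\tau}{mD}\Bigr)<2m.
\end{equation}
For the integers $k$ with $|k|\leq m$, put $t_k:=k\tau/m$ and $g_k:=(1-t_k^2)g+2t_kh$.
Since $\|g_k\|\leq\|g\|+2\tau\leq1$, the seminorm
\[
\nu_\iota(\mu):=\max\Bigl\{\nu_0(\mu),\ \max_{|k|\leq m}|\langle g_k,\mu\rangle|\Bigr\}
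\]
is admissible. Hence so is the norm
\[
\nu:=\frac12\|\cdot\|+\sum_{\iota\in I}s_\iota\nu_\iota .
\]

Let $j:Z\to(\F(\Omega),\nu)$ be a linear isometric embedding.
Since the set of rigid elements is closed, it suffices to show that $j(E_i)$ consists of rigid elements for every $i$.
Assume that $e\in E_i$ and that $\mu:=je$ is not rigid, so that $\nu_0(\mu)<\|\mu\|$.
Take $g,h\in\B_{\F(\Omega)^*}$ such that $\|g\|<1$, $\langle g,\mu\rangle>\nu_0(\mu)$, $\langle h,\mu\rangle=0$ and $h\circ j\neq0$ on $E_i$.
Then the pair $(g,h)$ has the following property:
\begin{quote}
$g\circ j$ and $h\circ j$ restrict to a basis of $E_i^*$, and its dual basis $e_0,e_1$ satisfies $\nu_0(je_0)<1$.
\end{quote}
Indeed, $e_0=e/\langle g,\mu\rangle$.
This property is weak$^*$-open in $(g,h)$.
So we can find a pair with this property such that $g,h\in\G$ and $\|g\|<1$.
Choose an integer $D\geq\|e_1\|$, and a rational $\tau>0$ so small that $\iota:=(i,g,h,\tau,D)\in I$ and
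\[
\nu_0(j(e_0+te_1))<1\qquad(|t|\leq\tau).
\]

For $|t|\leq\tau$ and $|k|\leq m$, we have
\[
\langle g_k,j(e_0+te_1)\rangle=1-t_k^2+2t_kt=1+t^2-(t-t_k)^2 .
\]
This number is at least $1-3\tau^2>0$, and it equals $1$ for $k=0$. It follows that
\[
\nu_\iota(j(e_0+te_1))=\max_{|k|\leq m}\,(1-t_k^2+2t_kt)\qquad(|t|\leq\tau).
\]
The derivative of the right-hand side jumps by $2\tau/m$ at each of the $2m$ points $(t_k+t_{k+1})/2$, $-m\leq k<m$.
The function $\|e_0+te_1\|=\nu(j(e_0+te_1))$ is the sum of $s_\iota\nu_\iota(j(e_0+te_1))$ and a convex function of $t$.
Hence its derivative jumps by at least $2s_\iota\tau/m$ at these points.
By $(b)$ of Lemma \ref{lem-corner}, this contradicts \eqref{eq-few}.
The first assertion is proved.\smallskip

Suppose that $\Omega$ represents $Z$.
The Banach space $(\F(\Omega),\nu)$ contains $\Omega$ isometrically, so an embedding $j$ as above exists.
Since $\nu=\|\cdot\|$ on rigid elements, $j$ is also isometric for the original norm.
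The converse follows from $(a)$ of Proposition \ref{prop-adm}.
\end{proof}

\begin{remark}\label{rem-sphere}
Let $X$ be separable, and suppose that $\B_X$ does not represent $Z$, where $Z$ is as in the theorem.
Then $Y:=(\F(\B_X),\nu)$ is a separable Banach space with no subspace linearly isometric to $Z$.
The isometric embedding $x\mapsto\delta_x-\delta_0$ of $\B_X$ into $Y$ preserves norms, so it maps $S(X)$ into $S(Y)$.
Thus every negative result for balls below also gives a counterexample in which a unit sphere is mapped into a unit sphere.
\end{remark}

\section{On the Banach spaces represented by a convex set}\label{convex}
Throughout this section, $C$ is a nonempty separable closed convex subset of a Banach space $X$.
For a nonempty set $K\subset C$, let $\Phi(C,K)$ be the set of all $\varphi\in\B_{X^*}$ with the following property: for every finite set $F\subset K$ and every $\varepsilon>0$, there exist $p,q\in C$ such that
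\begin{equation}\label{eq-flat}
\|z-p\|+\|q-z'\|\leq\|q-p\|+\varphi(z-z')+\varepsilon\qquad(z,z'\in F).
\end{equation}
In words, $K$ lies almost between two points of $C$, and on $K$ the distance from the first point is almost $\varphi$ plus a constant.
The difference of the two sides of \eqref{eq-flat} is convex and Lipschitz in $(z,z')$.
Hence $\Phi(C,K)$ does not change when $K$ is replaced by its closed convex hull, or by a dense subset.

We say that a closed subspace $Z\subset X$ is \emph{$C$-flat} if there is a nonempty set $K\subset C$ such that
\[
Z\subset\cspan(K-K)\quad\text{and}\quad\|z\|=\sup\{\varphi(z)\mid\varphi\in\Phi(C,K)\}\quad(z\in Z).
\]

The basic example comes from faces of the unit ball.
Suppose that $K=-K\subset C$, $\pm u\in C$, $\varphi\in\B_{X^*}$ and
\begin{equation}\label{eq-face}
\|u+w\|=\|u\|+\varphi(w)\qquad(w\in K).
\end{equation}
Then \eqref{eq-flat} holds with $p=-u$ and $q=u$, so $\varphi\in\Phi(C,K)$.
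Condition \eqref{eq-face} says that the norm is affine on $u+K$.
The point of the definition is that one set $K$ has to serve for a norming family of functionals.

The next proposition combines Figiel's choice of functionals \cite{Fi} with the averaging argument of Godefroy and Kalton \cite{GK}.
The positive results of \cite{DL} are based on the same two ideas.

\begin{proposition}\label{prop-suff}
The set $C$ represents every $C$-flat subspace $Z$ of $X$.
\end{proposition}
\begin{proof}
Let $T:C\to Y$ be an isometric embedding into a Banach space.
Take $K$ as in the definition. We may assume that $K$ is closed and convex.
Choose a dense sequence $(a_n,b_n)$ in $K\times K$, and numbers $\lambda_n>0$ with $\sum_n\lambda_n=1$ and $\sum_n\lambda_n(\|a_n\|+\|b_n\|)<\infty$.
Put $v_n:=\lambda_n(b_n-a_n)$, and define a continuous mapping $x:[0,1]^{\N}\to K$ by
\[
x(t):=\sum_n\lambda_n\bigl((1-t_n)a_n+t_nb_n\bigr).
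\]
Let $t^{n,s}$ denote $t$ with its $n$-th coordinate replaced by $s$. Using the product of the Lebesgue measures, put
\[
y_n:=\int\bigl(T(x(t^{n,1}))-T(x(t^{n,0}))\bigr)\,dt\in Y .
\]

Let $c_1,\ldots,c_m\in\R$ and $\psi\in\B_{Y^*}$, and put $G:=\psi\circ T\circ x$.
For fixed $(t_n)_{n>m}$, the function $G$ is Lipschitz in $(t_1,\ldots,t_m)$, and hence differentiable almost everywhere.
At each point of differentiability, its derivative in the direction $(c_1,\ldots,c_m)$ is at most $\|\sum_nc_nv_n\|$.
By Fubini's theorem,
\[
\psi\Bigl(\sum_{n=1}^mc_ny_n\Bigr)=\int\sum_{n=1}^mc_n\frac{\partial G}{\partial t_n}\,dt\leq\Bigl\|\sum_{n=1}^mc_nv_n\Bigr\| .
\]
Therefore $v_n\mapsto y_n$ defines a linear contraction $R:\cspan(K-K)\to Y$.

Let $\varphi\in\Phi(C,K)$.
Given $F$ and $\varepsilon$, take $p,q$ as in \eqref{eq-flat}, and take $\psi_{F,\varepsilon}\in\B_{Y^*}$ with $\psi_{F,\varepsilon}(T(q)-T(p))=\|q-p\|$.
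For $z,z'\in F$, we obtain
\[
\psi_{F,\varepsilon}(T(z)-T(z'))\leq\|z-p\|+\|q-z'\|-\|q-p\|\leq\varphi(z-z')+\varepsilon .
\]
Since $z$ and $z'$ can be interchanged, a weak$^*$ cluster point $\psi$ of the net $(\psi_{F,\varepsilon})$ satisfies $\psi(T(z)-T(z'))=\varphi(z-z')$ for all $z,z'\in K$.
Hence $\psi(y_n)=\varphi(v_n)$ for every $n$, that is, $\psi\circ R=\varphi$ on $\cspan(K-K)$.
Thus $\|Rz\|\geq\varphi(z)$ for all $z\in Z$ and $\varphi\in\Phi(C,K)$, and $R$ is isometric on $Z$.
\end{proof}

For the converse, we need enough admissible seminorms.
Let $B(z,r)$ denote the open ball in $C$.
For a nonempty finite set $F\subset C$ and $r>0$, consider the following two families of $1$-Lipschitz functions on $C$.
\begin{itemize}
\item $\mathcal{L}_1(F,r)$ consists of the $1$-Lipschitz functions which are constant on $B(z,2r)$ for at least one $z\in F$.
\item $\mathcal{L}_2(F,r)$ consists of the restrictions of those $\varphi\in\B_{X^*}$ for which there exist $p,q\in C$ with
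\begin{equation}\label{eq-L2}
\|z-p\|+\|q-z\|\leq\varphi(q-p)+4r\qquad(z\in F).
\end{equation}
\end{itemize}
Both families are stable under the change of sign. Put
\[
\nu_{F,r}(\mu):=\sup\{\langle f,\mu\rangle\mid f\in\mathcal{L}_1(F,r)\cup\mathcal{L}_2(F,r)\}\qquad(\mu\in\F(C)).
\]

\begin{lemma}\label{lem-family}
Let $F\subset C$ be a nonempty finite set and $r>0$.
\begin{enumerate}[$(a)$]
\item The seminorm $\nu_{F,r}$ is admissible.
\item Let $\mu\in\F(C)$ be rigid.
Suppose that for every $z\in F$ there is a $1$-Lipschitz function $g_z$ which vanishes outside $B(z,r)$ and satisfies $\langle g_z,\mu\rangle\neq0$.
Then there exist $\varphi\in\B_{X^*}$ and $p,q\in C$ such that $\varphi(\beta\mu)\geq\|\mu\|-r$ and \eqref{eq-flat} holds with $\varepsilon=8r$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ Let $p,q\in C$. We have to find a function $f$ in one of the two families with $f(q)-f(p)=\|q-p\|$.
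If $\|z-p\|+\|q-z\|\leq\|q-p\|+4r$ for all $z\in F$, then a norming functional of $q-p$ belongs to $\mathcal{L}_2(F,r)$.
Otherwise, take $z\in F$ with $\|z-p\|+\|q-z\|>\|q-p\|+4r$, and put
\[
a:=(\|z-p\|-2r)_+,\qquad f(x):=\min\{\|x-p\|,\ a+(\|x-z\|-2r)_+\}.
\]
Then $f$ is $1$-Lipschitz, $f=a$ on $B(z,2r)$, $f(p)=0$ and $f(q)=\|q-p\|$.\smallskip

\noindent
$(b)$ Suppose that $f$ is $1$-Lipschitz and constant on $B(z,2r)$, where $z\in F$.
The functions $f\pm g_z$ are $1$-Lipschitz on $B(z,2r)$ and on $\{x\in C\mid\|x-z\|>r\}$.
These two open sets cover the convex set $C$, so $f\pm g_z$ are $1$-Lipschitz on $C$.
It follows that
\[
\sup_{f\in\mathcal{L}_1(F,r)}\langle f,\mu\rangle\leq\|\mu\|-\min_{z\in F}|\langle g_z,\mu\rangle|<\|\mu\| .
\]
On the other hand, $\nu_{F,r}(\mu)=\|\mu\|$ by $(a)$.
Hence there exist $\varphi\in\B_{X^*}$ and $p,q\in C$ which satisfy \eqref{eq-L2} and $\varphi(\beta\mu)\geq\|\mu\|-r$.
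By \eqref{eq-L2}, we have $\|z-p\|\leq\varphi(z-p)+4r$ and $\|q-z'\|\leq\varphi(q-z')+4r$ for all $z,z'\in F$.
Adding these inequalities and using $\varphi(q-p)\leq\|q-p\|$, we obtain \eqref{eq-flat} with $\varepsilon=8r$.
\end{proof}

We state the main theorem of this paper.

\begin{theorem}\label{thm-main}
Let $C$ be a nonempty separable closed convex subset of a Banach space $X$, and let $Z$ be a separable Banach space with $\dim Z\geq2$.
Then the following two conditions are equivalent:
\begin{enumerate}[$(a)$]
\item Every Banach space which contains an isometric copy of $C$ has a subspace linearly isometric to $Z$.
\item $Z$ is linearly isometric to a $C$-flat subspace of $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(b)\Rightarrow(a)$ is Proposition \ref{prop-suff}.\smallskip

\noindent
$(a)\Rightarrow(b)$
By Theorem \ref{thm-metric}, there is a linear isometric embedding $j:Z\to\F(C)$ whose range consists of rigid elements.
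Let $K$ be the set of all $z\in C$ with the following property: for every $r>0$, there is a Lipschitz function $g$ which vanishes outside $B(z,r)$ and satisfies $g\circ j\neq0$ as a functional on $Z$.
Then $\operatorname{supp}_b(je)\subset K$ for all $b\in C$ and $e\in Z$.
In particular, $K$ is nonempty by Theorem \ref{thm-support}.

First we show that $\beta j(Z)\subset\cspan(K-K)$.
Let $\psi\in X^*$ vanish on $K-K$, and take $b\in K$.
The function $\psi-\psi(b)$ vanishes on $K$.
By Theorem \ref{thm-support}, we have $\psi(\beta je)=0$ for every $e\in Z$, and the Hahn--Banach theorem gives the claim.

Next, take a dense sequence $(z_n)$ in $K$.
For $n,k\in\N$, choose a $1$-Lipschitz function $g_{n,k}$ which vanishes outside $B(z_n,1/k)$ and satisfies $g_{n,k}\circ j\neq0$.
By the Baire category theorem, the set
\[
Z_0:=\{e\in Z\mid\langle g_{n,k},je\rangle\neq0\text{ for all }n,k\in\N\}
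\]
is dense in $Z$. Let $e\in Z_0$.
Apply $(b)$ of Lemma \ref{lem-family} with $\mu=je$, $F=\{z_1,\ldots,z_k\}$ and $r=1/k$, and let $\varphi_k$ be the resulting functional.
A weak$^*$ cluster point $\varphi$ of $(\varphi_k)$ belongs to $\Phi(C,K)$ and satisfies $\varphi(\beta je)\geq\|e\|$.
Since $\beta$ is a contraction, we obtain
\[
\|e\|\leq\sup\{\varphi(\beta je)\mid\varphi\in\Phi(C,K)\}\leq\|\beta je\|\leq\|e\| .
\]
By continuity, this holds for every $e\in Z$.
Therefore $\beta j$ is a linear isometry from $Z$ onto a $C$-flat subspace of $X$.
\end{proof}

\begin{remark}
Suppose that $X$ is separable and $C=K=X$.
If the norm has G\^ateaux derivative $\varphi$ at $v\in S(X)$, then \eqref{eq-flat} holds with $p=-tv$ and $q=tv$ for large $t$.
By Mazur's theorem such functionals norm $X$, so we recover the theorem of Godefroy and Kalton.
\end{remark}

When $C$ is bounded, $p$ and $q$ cannot go to infinity, and flatness becomes an approximate form of \eqref{eq-face}.

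\begin{lemma}\label{lem-bounded}
Suppose that $C$ is bounded.
Let $K\subset C$ be nonempty and convex, $L:=(K-K)/2$ and $\varphi\in\Phi(C,K)$.
Then there is a sequence $(u_n)$ in $(C-C)/2$ such that
\begin{equation}\label{eq-un}
\|u_n+w\|-\|u_n\|\to\varphi(w)\qquad(w\in L).
\end{equation}
Moreover, if $\psi_n\in\B_{X^*}$ and $\|u_n\|-\psi_n(u_n)\to0$, then
\begin{equation}\label{eq-psin}
\psi_n(w)\to\varphi(w)\quad\text{and}\quad\|u_n+w\|-\psi_n(u_n+w)\to0\qquad(w\in L).
\end{equation}
\end{lemma}
\begin{proof}
Take an increasing sequence of finite sets $F_n\subset K$ with dense union.
Let $p_n,q_n$ satisfy \eqref{eq-flat} for $F_n$ and $\varepsilon=1/n$, and put $u_n:=(q_n-p_n)/2$.
For $w=(z-z')/2$ with $z,z'\in F_n$, we have
\[
\|u_n+w\|\leq\frac{\|z-p_n\|+\|q_n-z'\|}{2}\leq\|u_n\|+\varphi(w)+\frac1{2n}.
\]
Thus $\varlimsup_n(\|u_n+w\|-\|u_n\|)\leq\varphi(w)$ for every $w\in L$.
Since $L=-L$ and $\|u_n+w\|+\|u_n-w\|\geq2\|u_n\|$, this gives \eqref{eq-un}.
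The inequalities $\psi_n(u_n\pm w)\leq\|u_n\pm w\|$ then yield $\psi_n(w)\to\varphi(w)$, and the last assertion follows.
\end{proof}

Note that $L$ is convex and symmetric, so its linear span is $\bigcup_nnL$.

\begin{corollary}\label{cor-uc}
A bounded subset of a separable uniformly convex Banach space $X$ represents no Banach space of dimension at least two.
In particular, there is a separable Banach space $Y$ which contains an isometric copy of every bounded subset of $\ell^2$, and whose unit sphere contains an isometric copy of $S(\ell^2)$, but which has no subspace linearly isometric to the Euclidean plane.
\end{corollary}
\begin{proof}
It suffices to show that a closed ball $C$ of $X$ has no $C$-flat subspace of dimension two.
Assume it has one, and take a corresponding convex set $K$ and a functional $\varphi\in\Phi(C,K)$.
The span of $L=(K-K)/2$ has dimension at least two, so there is a nonzero $w\in L$ with $\varphi(w)=0$.
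By \eqref{eq-un}, there is a bounded sequence $(u_n)$ with $\|u_n\pm w\|-\|u_n\|\to0$.
Uniform convexity implies $w=0$, a contradiction.

For the second assertion, apply Remark \ref{rem-sphere} to $X=\ell^2$.
A Banach space which contains $\B_X$ isometrically contains every multiple of $\B_X$ isometrically.
\end{proof}

Corollary \ref{cor-uc} applies, for example, to all separable commutative and noncommutative $L^p$-spaces with $1<p<\infty$.

\begin{corollary}\label{cor-fd}
Let $X$ be a finite dimensional normed space.
Then $\B_X$ represents $X$ if and only if $\B_X$ is a polytope.
\end{corollary}
\begin{proof}
We may assume $\dim X\geq2$.
Suppose that $\B_X$ represents $X$.
By Theorem \ref{thm-main} and a comparison of dimensions, $X$ itself is $\B_X$-flat. Take a corresponding convex set $K$.
Then $(K-K)/2\supset r\B_X$ for some $r>0$.
By \eqref{eq-un} and compactness, for each $\varphi\in\Phi(\B_X,K)$ there is a $u_\varphi\in\B_X$ with $\|u_\varphi+w\|=\|u_\varphi\|+\varphi(w)$ for $\|w\|\leq r$.
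The norm has derivative $\varphi$ on the open ball with center $u_\varphi$ and radius $r$, so these balls are pairwise disjoint.
Hence $\Phi(\B_X,K)$ is finite. Since it norms $X$, the ball is a polytope.

The converse is due to Dutrieux and Lancien \cite{DL}.
In our terms, take one point $u$ in the relative interior of each facet; then \eqref{eq-face} holds for all of them with $K=r\B_X$, if $r$ is small.
\end{proof}

\section{Problem \ref{problem} for operator algebras}\label{oa}
In this section we compute the flat subspaces of C$^*$-algebras and of preduals.
We begin with the positive examples, which are variants of those in \cite{DL}.

\begin{lemma}\label{lem-positive}
\begin{enumerate}[$(a)$]
\item The unit ball of the real space $C[0,1]$ represents every separable Banach space.
\item Let $P$ be $L^\infty[0,1]$ or $\ell^\infty$. Then the normal state space of $P$ represents $P_{*sa}$.
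\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ Let $K$ be the set of $1$-Lipschitz functions $w$ with $\|w\|\leq1/2$. Its span is dense.
For $t\in[0,1]$, the function $u(s):=1-|s-t|$ satisfies $\|u+w\|=1+w(t)$ for all $w\in K$.
By \eqref{eq-face}, the functionals $\pm\delta_t$ belong to $\Phi(\B_{C[0,1]},K)$.
Hence the ball represents $C[0,1]$, which contains every separable Banach space by the Banach--Mazur theorem.\smallskip

\noindent
$(b)$ Take a strictly positive $a\in P_{*sa}$ of norm one, and put $C=K:=\{w\in P_{*sa}\mid|w|\leq a\}$.
For each function $s\in P$ with values $\pm1$, condition \eqref{eq-face} holds with $u=sa$ and $\varphi=s$.
Hence $C$ represents $P_{*sa}$.
The mapping $w\mapsto((a+w)/2,(a-w)/2)$ embeds $C$ isometrically into the normal state space of $P\oplus P\cong P$.
\end{proof}

We call a C$^*$-algebra \emph{scattered} if each of its self-adjoint elements has countable spectrum.
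For a separable C$^*$-algebra, this is equivalent to the separability of the dual space \cite{Hu,Je}; we will not use this fact.

\begin{lemma}\label{lem-C*}
A bounded subset of a separable scattered C$^*$-algebra $A$ does not represent the Euclidean plane.
\end{lemma}
\begin{proof}
Let $C$ be a closed ball of $A$, and assume that $E\subset A$ is a $C$-flat Euclidean plane.
Take a corresponding convex set $K$ and put $L:=(K-K)/2$.
Let $\varphi\in\Phi(C,K)$, and let $(u_n)$ be as in Lemma \ref{lem-bounded}.
Realize $A$ on a Hilbert space $\H$, and choose unit vectors $\xi_n,\eta_n\in\H$ with $\|u_n\|-\operatorname{Re}\langle u_n\xi_n,\eta_n\rangle\to0$.

For an operator $y$ and unit vectors $\xi,\eta$, both $\bigl\|y\xi-\|y\|\eta\bigr\|^2$ and $\bigl\|y^*\eta-\|y\|\xi\bigr\|^2$ are at most $2\|y\|(\|y\|-\operatorname{Re}\langle y\xi,\eta\rangle)$.
Hence \eqref{eq-psin} shows that, for every $w\in L$,
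\[
(u_n+w)\xi_n-\|u_n+w\|\eta_n\to0,\qquad(u_n+w)^*\eta_n-\|u_n+w\|\xi_n\to0 .
\]
Subtracting the same relations for $w=0$ and using \eqref{eq-un}, we obtain
\[
w\xi_n-\varphi(w)\eta_n\to0,\qquad w^*\eta_n-\varphi(w)\xi_n\to0 .
\]
These relations extend to the closed real linear span of $L$, which contains $E$.
Therefore $\varphi(w)^2$ belongs to the spectrum of $w^*w$ for all $w\in E$ and $\varphi\in\Phi(C,K)$.

Since $\Phi(C,K)$ norms the Euclidean plane $E$, the closure of its restriction to $E$ contains $S(E^*)$.
So for $w\in S(E)$, the numbers $\varphi(w)$ are dense in $[-1,1]$, and the spectrum of $w^*w$ contains $[0,1]$.
This is a contradiction, and Theorem \ref{thm-main} completes the proof.
\end{proof}

\begin{theorem}\label{thm-C*}
Let $A$ be a nonzero separable C$^*$-algebra.
\begin{enumerate}[$(a)$]
\item $S(A)$ represents $A$ $\Longleftrightarrow$ $\B_A$ represents $A$ $\Longleftrightarrow$ $A$ is not scattered.
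\item $\B_{A_{sa}}$ represents $A_{sa}$ $\Longleftrightarrow$ $A$ is commutative or not scattered.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $A$ is not scattered.
Then the spectrum of some $a\in A_{sa}$ contains a Cantor set $\Delta$ with $0\notin\Delta$.
By the functional calculus and Borsuk's linear extension theorem, $A_{sa}$ contains the real space $C(\Delta)$ linearly isometrically.
Hence it contains $C[0,1]\oplus_\infty\R$, whose unit sphere contains $\B_{C[0,1]}\times\{1\}$.
By $(a)$ of Lemma \ref{lem-positive}, $S(A_{sa})$ represents every separable Banach space, and so do $S(A)$, $\B_A$ and $\B_{A_{sa}}$.

Suppose next that $A$ is scattered.
For a nonzero $x\in A$, the subspace $\C x$ is a Euclidean plane, so $(a)$ follows from Lemma \ref{lem-C*}.
If $A$ is not commutative, then by a theorem of Kaplansky it contains a nonzero $x$ with $x^2=0$.
Since $\|\lambda x+\overline{\lambda}x^*\|=|\lambda|\|x\|$ for $\lambda\in\C$, the space $A_{sa}$ contains a Euclidean plane, and Lemma \ref{lem-C*} applies again.

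Finally, let $A=C_0(\Gamma)$ be scattered.
The space $\Gamma$ contains no Cantor set, so it is countable and its isolated points are dense.
For an isolated point $t$, condition \eqref{eq-face} holds with $u=\chi_{\{t\}}$, $\varphi=\delta_t$ and $K=\frac12\B_{A_{sa}}$.
Hence $A_{sa}$ is $\B_{A_{sa}}$-flat.
\end{proof}

For preduals, flatness forces commutativity.

\begin{lemma}\label{lem-predual}
Let $M$ be a von Neumann algebra with separable predual.
Suppose that a bounded subset of $M_*$ represents a separable Banach space $Z$ with $\dim Z\geq2$.
Then $Z$ embeds linearly isometrically into a real $L^1$-space.
If $M$ is abelian and atomic, then $Z$ embeds linearly isometrically into $\ell^1$.
\end{lemma}
\begin{proof}
Put $N:=M_2(M)$.
Sending $w\in M_*$ to the functional $N_{sa}\ni(x_{ij})\mapsto\operatorname{Re}w(x_{12})$, we embed $M_*$ real linearly and isometrically into $N_{*sa}$.
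By Theorem \ref{thm-main}, we may assume that $Z$ is a $C$-flat subspace of $N_{*sa}$ for a closed ball $C$.
Take a corresponding convex set $K$ and put $L:=(K-K)/2$.
Consider the von Neumann subalgebra
\[
\D:=\{x\in N\mid w(xb)=w(bx)\text{ for all }w\in Z,\ b\in N\}.
\]

We need an estimate.
Let $\rho=\rho_+-\rho_-$ be the Jordan decomposition of $\rho\in N_{*sa}$, let $x\in\B_{N_{sa}}$, and put $\theta:=\|\rho\|-\rho(x)=\rho_+(1-x)+\rho_-(1+x)$.
For $b\in N$, we have
\[
\rho(bx-xb)=\rho_+\bigl((1-x)b-b(1-x)\bigr)+\rho_-\bigl((1+x)b-b(1+x)\bigr).
\]
Since $(1\mp x)^2\leq2(1\mp x)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-comm}
|\rho(bx-xb)|\leq4\|b\|\sqrt{2\theta\|\rho\|}.
\end{equation}

Let $\varphi\in\Phi(C,K)$, and let $(u_n)$ be as in Lemma \ref{lem-bounded}.
Choose $x_n\in\B_{N_{sa}}$ with $u_n(x_n)=\|u_n\|$.
Let $w\in L$. By \eqref{eq-psin}, we have $w(x_n)\to\varphi(w)$, and we can apply \eqref{eq-comm} to $\rho=u_n+w$ and to $\rho=u_n$ with $\theta\to0$.
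It follows that $w(bx_n-x_nb)\to0$ for every $b\in N$.
Since $Z\subset\cspan L$, a $\sigma$-weak cluster point $x$ of $(x_n)$ belongs to $\D$ and satisfies $w(x)=\varphi(w)$ for all $w\in Z$.

Every $w\in Z$ is invariant under conjugation by the unitaries of $\D$.
By Dixmier's approximation theorem \cite[Theorem 8.3.5]{KR}, the norm-closed convex hull of the unitary conjugates of $x$ in $\D$ contains an element $x'$ of the center of $\D$.
This $x'$ is a self-adjoint contraction with $w(x')=\varphi(w)$ for all $w\in Z$.
Since $\Phi(C,K)$ norms $Z$, the restriction to the center of $\D$ is isometric on $Z$.
It takes values in the self-adjoint part of the predual of an abelian von Neumann algebra, which is a real $L^1$-space.

If $M$ is abelian and atomic, then $N$ is a countable direct sum of copies of $M_2(\C)$.
Since $\D$ contains the center of $N$, it is a direct sum of finite dimensional algebras.
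Hence its center is atomic.
\end{proof}

\begin{theorem}\label{thm-predual}
Let $M$ be a nonzero von Neumann algebra with separable predual.
\begin{enumerate}[$(a)$]
\item $S(M_*)$ represents $M_*$ $\Longleftrightarrow$ $\B_{M_*}$ represents $M_*$ $\Longleftrightarrow$ $M$ is abelian and not atomic.
\item The normal state space of $M$ represents $M_{*sa}$ $\Longleftrightarrow$ $M$ is abelian and infinite dimensional.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that $M$ is not abelian.
Then a nonzero corner of $M$ has the form $M_2(\C)\otimes P$, so $M_{*sa}$ contains the self-adjoint $2\times2$ matrices with the trace norm.
The real symmetric ones form the space $V=\R\oplus_\infty\ell^2_2$.
We claim that $V$ does not embed linearly isometrically into a real $L^1$-space.
Assume it does, and put $e:=(1,0)$.
For every unit vector $w\in\ell^2_2\subset V$, we have
\[
2=\|e+w\|+\|e-w\|=2\int\max\{|e|,|w|\} .
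\]
Since $\|e\|=\|w\|=1$, it follows that $|w|=|e|$ almost everywhere.
For an orthonormal basis $w_1,w_2$, this gives $|w_1|=|w_2|=|e|$ and $|w_1+w_2|=\sqrt2|e|$, which is impossible.
By Lemma \ref{lem-predual}, no bounded subset of $M_*$ represents $M_{*sa}$ or $M_*$.\smallskip

Suppose that $M$ is abelian and not atomic.
Then $L^\infty[0,1]$ is a direct summand of $M$.
By $(b)$ of Lemma \ref{lem-positive}, the normal state space of $M$ represents the real space $L^1[0,1]$, which contains every separable real $L^1$-space.
This includes $M_{*sa}$.
It also includes a copy of $M_*$, because $f\mapsto\operatorname{Re}(e^{it}f)$, $t\in[0,2\pi]$, is a multiple of an isometric embedding of a complex $L^1$-space into a real one.
Thus all the sets in $(a)$ and $(b)$ represent the corresponding spaces.\smallskip

Lastly, suppose that $M$ is abelian and atomic.
The space $M_*$ contains a Euclidean plane, while $\ell^1$ does not.
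Indeed, on a plane in $\ell^1$ some coordinate is not identically zero, and the norm is not differentiable at a nonzero vector on which this coordinate vanishes.
By Lemma \ref{lem-predual}, neither $S(M_*)$ nor $\B_{M_*}$ represents $M_*$.
If $M=\ell^\infty$, then its normal state space represents $M_{*sa}$ by $(b)$ of Lemma \ref{lem-positive}.
If $\dim M=n<\infty$, then the state space embeds isometrically into a normed space of dimension $n-1$, so it does not represent $M_{*sa}$.
\end{proof}

Mori \cite[Section 5]{Mo} showed that every surjective isometry between normal state spaces extends linearly.
Part $(b)$ shows that surjectivity is essential there for every nonabelian algebra with separable predual.
The normal state space of such an algebra embeds isometrically into a Banach space which has no linear isometric copy even of the three dimensional subspace $V$ of $M_{*sa}$.

\section{Problems}\label{problems}
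Our counterexamples are equivalent renormings of $\F(\B_X)$.
By the argument of \cite{GK}, this space contains $X$, so they all contain isomorphic copies of $X$.
The isomorphic version of Problem \ref{problem} is therefore not settled here.

\begin{problem}
Let $X$ be a separable Banach space, and suppose that $\B_X$ embeds isometrically into a Banach space $Y$.
Does $Y$ have a subspace isomorphic to $X$? Is this true for $X=\ell^2$?
\end{problem}

Theorem \ref{thm-metric} applies to spheres as well as to balls.
However, the identification of rigid elements in Section \ref{convex} uses convexity, and our results for spheres were obtained by comparison with convex sets.
By Corollary \ref{cor-fd}, a finite dimensional space which is represented by its sphere must be polyhedral.

\begin{problem}
Which finite dimensional polyhedral spaces $X$ are represented by $S(X)$?
More generally, describe the rigid elements of $\F(S(X))$ in terms of the faces of $\B_X$.
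\end{problem}

Finally, the norm in Theorem \ref{thm-metric} depends on the space $Z$ to be excluded, through the functions $n_{E_i}$.
The same proof handles countably many spaces $Z$ at once.

\begin{problem}
Let $X$ be a separable Banach space.
Is there a class of separable Banach spaces, as simple as the class of polyhedral spaces, to which every separable space represented by $\B_X$ belongs when $X$ is finite dimensional?
In particular, can the unit ball of a finite dimensional space represent a space which is not polyhedral?
\end{problem}

\end{document}
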